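\documentclass[11pt,leqno]{report}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf g}
\newcommand{\sfb}{\mathsf b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\nb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[chapter]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Breakdown of the small strain regime for Rayleigh waves in nonlinear elasticity}
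\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Rayleigh wave of small amplitude beyond the time interval on which weakly nonlinear geometric optics describes it. The setting is the exact traction problem in a half-plane, periodic along the boundary, for a family of frame-indifferent hyperelastic materials reinforced by fibres normal to the surface. We prove that there is a threshold $\delta>0$, depending only on the material, such that no nonzero Rayleigh wavetrain of strain $\eps$ can be continued beyond a time of order $1/\eps$ with strain at most $\delta$. This holds for entropy solutions of bounded variation as well as for classical solutions, so the wave cannot be continued by means of weak shocks. More generally, we bound the lifespan in the small strain regime for all data whose energy is smaller than their tangential pseudomomentum. The proof couples a monotonicity formula for the amplitude equation with a Rellich identity for the body waves, and uses no bound on the derivatives of the strain.
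\end{abstract}

\tableofcontents

\chapter{General introduction}

Consider a Rayleigh wave of unit wavelength and strain $\eps\ll1$ on the free surface of an elastic half-space. Nonlinear effects become visible after a time of order $1/\eps$, and weakly nonlinear geometric optics is designed to describe them while the profile of the wave is smooth.\footnote{The change of unknown $u\mapsto\eps u(t/\eps,\cdot/\eps)$ gives the scaling of \cite{CW}: wavelength $\eps$, displacement $\eps^2$, strain $\eps$, and times of order one.} Two questions arise about the later history of the exact solution.
\begin{enumerate}
\item Can it remain smooth and small for all time?
\item If not, can it at least be continued as an entropy solution of small amplitude?
\end{enumerate}
For plane sound waves the answers are no and yes. The wave steepens, weak shocks form, and the shocks dissipate its energy; the continuation is provided by Glimm's theorem \cite{Gli}. We show that for Rayleigh waves, in a family of hyperelastic materials, both answers are no. Every entropy solution that starts from a small Rayleigh wavetrain and lives for a time $\tau/\eps$ must reach a strain $\delta$ \emph{independent of $\eps$}. Here $\tau$ depends on the profile, while $\delta$ depends only on the material.

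The general statement involves two quantities attached to the data, the energy $E$ and the tangential pseudomomentum $P$. In units where body waves travel along the boundary at speed $1$, and Rayleigh waves at speed $c<1$, it says that a solution with $0<E<|P|\le1$ and with strain at most $\delta$ on $[0,T]$ satisfies
\begin{equation}\label{main}
T\le C\left(\frac{\sqrt E}{|P|-E}+\frac{(E-c|P|)_+}{(|P|-E)^2}\right).
\end{equation}
The precise results are Theorem \ref{thm} and Corollary \ref{cor}.

Let us describe the earlier work. Local existence of smooth solutions to the traction problem is due to Sabl\'e-Tougeron \cite{ST} and to Shibata and Nakamura \cite{SN}. The nonlocal amplitude equation for the profile of a Rayleigh wave was derived by Lardner \cite{Lar} and Parker \cite{Par}, and its simplest instance by Hamilton, Il'insky and Zabolotskaya \cite{HIZ}. Its Hamiltonian structure and short-time well-posedness are treated in \cite{AHP,Hun,BC}. The closest results to ours are those of Coulombel and Williams \cite{CW}, who proved for isotropic materials in two dimensions that exact solutions follow the amplitude equation, and of Wheeler and Williams \cite{WW}, who justified expansions of every order for wavetrains in any dimension. Both concern an interval on which the profile is smooth, and on it the strain stays $O(\eps)$. Numerical solutions of amplitude equations become singular in finite time \cite{Par,HIZ,AH}, and in experiments steepened surface pulses develop spikes that crack brittle solids \cite{HLL}. We know of no published theorem on exact Rayleigh waves past the smooth interval.

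For body waves, loss of smoothness from small data goes back to John \cite{Joh}; there the second derivatives blow up while the strain stays small. Rauch \cite{Rau} showed that $BV$ estimates fail for most systems in several dimensions, which leaves open whether the amplitude stays small. Growth of the amplitude of weak solutions is known for certain one-dimensional $3\times3$ systems, through the work of Joly, M\'etivier and Rauch \cite{JMR}, Jenssen \cite{Jen}, and Young and Szeliga \cite{YS}. In those examples it results from interactions between different families of waves.

The mechanism here is that a Rayleigh wave is slower than every weak shock. A shock that dissipates a unit of energy destroys at most a unit of tangential pseudomomentum, and body waves carry no more pseudomomentum than energy. A solution with $E<|P|$ must therefore keep a surface wave of definite size for as long as its strain is small. Against this we prove a space-time estimate which forces the surface wave to decay. The two facts are compatible only for a finite time.

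Several classical ideas enter the proof. A functional with a signed derivative is used as in Morawetz \cite{Mor} and Glassey \cite{Gla}. The body waves are estimated with Rellich's multiplier \cite{Rel}, in a relative form modelled on Dafermos' relative entropy \cite{Daf}. Waves travelling in opposite directions are decoupled by a normal form \cite{Sha}. The relation between the losses of energy and of pseudomomentum at a shock is known in mechanics; see Grabovsky and Truskinovsky \cite{GT} and the references there.

The result has restrictions. It is two-dimensional, and it concerns wavetrains, apart from an extension to localized data for classical solutions. More importantly, the nonlinear part of the stored energy may depend only on the stretch normal to the boundary, up to a perturbation whose allowed size shrinks with the data, and its cubic part is subject to condition (A2) below. These materials belong to the variational framework of \cite[Chapter 2]{CW}, but they are not isotropic. Section \ref{other} explains what is missing for isotropic materials.

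Chapter \ref{ch2} proves the monotonicity formula and can be read on its own. Chapter \ref{ch3} states the results and splits a solution into surface and body components. Chapter \ref{ch4} contains the two space-time estimates and the proof of \eqref{main}. Extensions are discussed in Chapter \ref{ch5}, and the dyadic estimates are collected in Appendix \ref{app}.

\paragraph{Notation}
We set $\T=\R/2\pi\mathbb Z$, with the measure $dx/2\pi$, and $\Omega=\T_x\times(0,\infty)_y$. Fourier coefficients in $x$ are written $f_k$, and $D=-i\partial_x$. The norm of $L^2(\Omega)$ or $L^2(0,\infty)$ is $\|\cdot\|$, and $(\cdot,\cdot)$ is the Hermitian product of $L^2(0,\infty)$, linear in its first argument. We fix $\rho\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\rho(2^{-j}\xi)=1$ for $\xi>0$, and put $\Delta_j=\rho(2^{-j}D)$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. In Chapter \ref{ch2} the constants are absolute unless a dependence is shown. Afterwards they may depend on the function $\Phi$ that defines the material.

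\chapter{A monotonicity formula for the amplitude equation}\label{ch2}

In this chapter we construct a cubic functional that increases along the flow of the amplitude equation. It carries a small negative power $k^{-\kappa}$ of the frequency, which makes its derivative meaningful when the strain is merely bounded.

\section{Norms and trilinear forms}

We work with series $f=\sum_{k\ge1}f_ke^{ikx}$ having polynomially bounded coefficients, and write $f(x+iy)=e^{-yD}f(x)$ for the holomorphic extension. For $0<\kappa\le\frac14$ and $p\in\{2,4,6\}$ let
\[
(f,h)_\kappa=\sum_{k\ge1}k^{-\kappa}f_k\bar h_k,\qquad |f|_\kappa^2=(f,f)_\kappa,\qquad
\nb f_p^p=\sum_{j\ge0}2^{-\kappa j}\|\Delta_jf\|_{L^p(\T)}^p .
\]
Then $\nb f_2\simeq|f|_\kappa$, and the inequalities of H\"older and Bernstein give
\begin{equation}\label{bern}
\nb{D^{-1}f}_2^2+\nb{D^{-1}f}_4^2\lesssim\sum_{k\ge1}k^{-1}|f_k|^2\lesssim\nb f_4^2 .
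\end{equation}
For functions of $\xi>0$ we write $\varphi\prec\psi$ if $|(\xi\partial_\xi)^n\varphi|\lesssim\psi$ for $n=0,1,2$. Define
\[
\cT_\varphi(f^1,f^2,f^3)=\sum_{k,l\ge1}(k+l)^{-\kappa}\varphi(l/k)\,f^1_kf^2_l\,\overline{f^3_{k+l}} .
\]
The following bounds are proved in Appendix \ref{app}. They extend $\cT_\varphi$ by continuity from trigonometric polynomials.

\begin{prop}\label{tri}
Let $(p_1,p_2,p_3)$ be a permutation of $(4,4,2)$. Then
$|\cT_\varphi(f^1,f^2,f^3)|\le K\prod_i\nb{f^i}_{p_i}$, where

(a) $K=C_\kappa$ if $\varphi\prec1$, and $K=C_\kappa2^{-\kappa J/4}$ if moreover $\varphi=0$ on $[2^{-J},2^J]$;

(b) $K$ is independent of $\kappa$ if $\varphi\prec\min(\xi,1/\xi)^{1/4}$.
\end{prop}

To a symbol $\sa$ we associate the quadratic operators
\[
A_\sa(g)_m=\sum_{k+l=m}\sa(l/k)g_kg_l,\qquad
B_\sa(g)_k=2\sum_{l\ge1}\frac k{k+l}\,\sa(l/k)\,g_{k+l}\bar g_l .
\]
They satisfy
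\begin{equation}\label{dual}
(A_\sa(g),h)_\kappa=\cT_\sa(g,g,h),\qquad (h,B_\sa(g))_\kappa=\cT_{2(1+\xi)^{\kappa-1}\sa}(h,g,g).
\end{equation}
Written for the positive frequencies of the strain, the amplitude equation takes the form $g_t+\partial_x(A_\sa(g)+B_\sa(g))=0$. The case $\sa=1$ is, up to normalization, the equation of \cite{HIZ}, and we write $A=A_1$, $B=B_1$. Put
\[
B^*=B_{(1+\xi)^{-\kappa}},\qquad M=A-B^*,\qquad Z(g)=\Im\,\cT_1(g,g,D^{-1}g).
\]
The functional $Z$ is invariant under translations. Its differential is $dZ(g)[h]=-\Im(D^{-1}h,M(g))_\kappa$, so that
\begin{equation}\label{dZ}
dZ(g)[-\partial_xN]=\Re\,(N,M(g))_\kappa .
\end{equation}
We shall show that this is positive when $N=A(g)+B(g)$.

\section{A sum of squares}

\begin{lem}\label{sos}
Let $n\ge2$, and let $F_1,\dots,F_{n-1}\in\C$ satisfy $F_l=F_{n-l}$. Then
\[
\Big|\sum_l l(n-l)F_l\Big|^2-4\sum_{l,l'}ll'(n-l-l')_+^2F_l\bar F_{l'}\ \ge\ \frac{15}{n^4}\Big|\sum_l l^2(n-l)^2F_l\Big|^2 .
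\]
\end{lem}

\begin{proof}
Call the left side $\Xi$. We may average its kernel over $l\mapsto n-l$ and $l'\mapsto n-l'$. For $l=a\le l'=b\le n/2$ the averaged kernel is
\[
a(n-a)b(n-b)-ab(n-a-b)^2-a(n-b)(b-a)^2=3a^2b(n-b)-na^3 .
\]
Let $p_l(s)=(l-s)(n-l-s)$. Since $p_l'=-(n-2s)$ and $\big(6s/(n-2s)\big)'=6n/(n-2s)^2$, an integration by parts gives
\[
\int_0^a\frac{6n}{(n-2s)^2}\,p_ap_b\,ds=\int_0^a6s\,(p_a+p_b)\,ds=3a^2b(n-b)-na^3 .
\]
Hence, with $G(s)=\sum_l(l-s)_+(n-l-s)_+F_l$,
\[
\Xi=\int_0^{n/2}\frac{6n}{(n-2s)^2}|G(s)|^2\,ds .
\]
Now $\int_0^{n/2}(n-2s)G\,ds=\frac12\sum_l l^2(n-l)^2F_l$ and $\int_0^{n/2}(n-2s)^4(6n)^{-1}ds=n^4/60$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\section{The weighted inequality}

\begin{prop}\label{mono}
There is $\kappa\in(0,\frac14]$ such that $\Re\,(A(g)+B(g),M(g))_\kappa\gtrsim\nb g_4^4$ whenever $\nb g_4<\infty$.
\end{prop}

\begin{proof}
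By Proposition \ref{tri} we may assume that $g$ is a trigonometric polynomial. We omit the argument $g$ and set $X=|D^{-2}(Dg)^2|_\kappa^2$.

\textbf{1. Comparison of norms.} Parseval's identity and the formula $\int_0^\infty y^{a-1}e^{-2ny}dy=\Gamma(a)(2n)^{-a}$ give, uniformly in $\kappa$,
\[
X\simeq\iint_\Omega y^{3+\kappa}|g'|^4,\qquad
|A|_\kappa^2\simeq\iint_\Omega y^{1+\kappa}|gg'|^2\simeq\kappa\iint_\Omega y^{\kappa-1}|g|^4 .
\]
By Cauchy--Schwarz, $|A|_\kappa^2\lesssim\kappa^{-1/2}|A|_\kappa X^{1/2}$. Also $\|\Delta_jg\|_{L^4}\lesssim2^{-j}\|g'(\cdot+iy)\|_{L^4}$ for $2^{-j-1}\le y\le2^{-j}$. Therefore
\begin{equation}\label{AX}
|A|_\kappa\lesssim\kappa^{-1/2}X^{1/2},\qquad\nb g_4^4\lesssim X .
\end{equation}
By \eqref{dual} and Proposition \ref{tri}(b),
\begin{equation}\label{BX}
|B_\sa|_\kappa\lesssim X^{1/2}\quad\text{if }\sa\prec\xi^{1/2}.
\end{equation}

\textbf{2. An averaged version of $B$.} Let $B^\tau=B_{\exp(-\tau\xi)}$, and let $d\pi=\Gamma(\kappa)^{-1}\tau^{\kappa-1}e^{-\tau}d\tau$, a probability measure on $(0,\infty)$. With $f=D^{-1}g$ we have $B^\tau_k=2k\sum_l le^{-\tau l/k}f_{k+l}\bar f_l$, and
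\[
k^{-\kappa}\int e^{-\tau(l+l')/k}\,d\pi=(k+l+l')^{-\kappa}.
\]
Grouping terms according to $n=k+l+l'$ and writing $F^n_l=f_lf_{n-l}$, we find
\[
\mathcal J:=\int|B^\tau|_\kappa^2\,d\pi=4\sum_nn^{-\kappa}\sum_{l,l'}ll'(n-l-l')_+^2F^n_l\,\overline{F^n_{l'}} .
\]
Lemma \ref{sos} yields $\mathcal J\le|A|_\kappa^2-15X$.

\textbf{3. Conclusion.} We have $1-e^{-\tau\xi}\prec\tau^{1/2}\xi^{1/2}$ and $\int\tau^{1/2}d\pi\lesssim\kappa$. Thus \eqref{BX} gives
\[
|B|_\kappa\le\int\big(|B^\tau|_\kappa+|B-B^\tau|_\kappa\big)\,d\pi\le\mathcal J^{1/2}+C\kappa X^{1/2}.
\]
With \eqref{AX} it follows that $|B|_\kappa^2\le|A|_\kappa^2-15X+C\kappa^{1/2}X$. Since $1-(1+\xi)^{-\kappa}\prec\kappa\xi^{1/2}$, we also have $|B-B^*|_\kappa\lesssim\kappa X^{1/2}$. Consequently
\[
\Re(A+B,M)_\kappa=|A|_\kappa^2-|B|_\kappa^2+\Re(A+B,B-B^*)_\kappa\ge(15-C\kappa^{1/2})X .
\]
We take $\kappa$ small and use \eqref{AX}.
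\end{proof}

\emph{This value of $\kappa$ is fixed from now on.} Proposition \ref{tri}(a) and \eqref{dual} allow us to perturb the symbol.

\begin{cor}\label{pert}
There is an absolute constant $\theta_0>0$ such that, if
\begin{equation}\label{symbol}
\sa(\xi)=\sa_0-\sa_1\frac{\xi}{(1+\xi)^2+\varrho\,\xi},\qquad 0\le\varrho\le1,\quad0<\sa_1\le2\theta_0|\sa_0|,
\end{equation}
with $\sa_0$ real, then $\sa_0^{-1}\Re\,(A_\sa(g)+B_\sa(g),M(g))_\kappa\gtrsim\nb g_4^4$.
\end{cor}

\chapter{Exact solutions of small strain}\label{ch3}

\section{Introduction}

Let $u(t,x,y)\in\R^2$ be the displacement, $F=I+\nabla u$ the deformation gradient, and $W(\nabla u)$ the stored energy. With $\Sigma_1=\partial W/\partial u_x$ and $\Sigma_2=\partial W/\partial u_y$, the traction problem is
\begin{equation}\label{pde}
u_{tt}=\partial_x\Sigma_1+\partial_y\Sigma_2\ \text{ in }\Omega,\qquad\Sigma_2=0\ \text{ on }y=0 .
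\end{equation}
The energy and the tangential pseudomomentum are
\[
E(t)=\iint_\Omega\tfrac12|u_t|^2+W(\nabla u),\qquad P(t)=-\iint_\Omega u_t\cdot u_x .
\]
Without an argument, $E$ and $P$ denote their initial values.

\subsection{Assumptions}

Let $\mathbf n=(0,1)$. The stored energy is prescribed only for $|\nabla u|\le\frac12$.

\begin{itemize}
\item[(A1)] We have
\[
W(\nabla u)=\tfrac12|F|^2-\det F+\Phi(|F\mathbf n|)+\widetilde W(\nabla u).
\]
Here $\Phi$ is $C^4$, with $\Phi(1)=\Phi'(1)=0$ and $\Phi''(1)=\gamma^2-1$ for some $\gamma>1$. The perturbation $\widetilde W$ is $C^2$ and vanishes at $0$ with its gradient, and its Hessian has operator norm at most $\eta\ge0$.
\item[(A2)] $\gamma(\gamma-1)^3\le\theta_0\,|\Phi'''(1)+\gamma^2(\gamma^2-1)|$, with $\theta_0$ as in Corollary \ref{pert}.
\end{itemize}

The main case is $\widetilde W=0$. The material is then frame-indifferent and stress-free at $F=I$. It consists of a neo-Hookean matrix without bulk stiffness, reinforced by fibres in the direction $\mathbf n$, and its elasticity tensor is positive definite on symmetric matrices. Assumption (A2) holds for any $\gamma$ if $|\Phi'''(1)|$ is large enough. It also holds whenever $\Phi'''(1)\ge0$ and $(\gamma-1)^2\le\theta_0$, for instance for the standard reinforcing law $\Phi(s)=\frac18(\gamma^2-1)(s^2-1)^2$ with such $\gamma$.

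Set
\begin{equation}\label{R}
c=(1-\gamma^{-1})^{1/2},\qquad\nu=\gamma^{-3/2},\qquad R_k(y)=\big(i\sqrt\gamma\,e^{-\gamma\nu ky},\ e^{-\nu ky}\big),\quad k\ge1 .
\end{equation}
A \emph{Rayleigh profile} is a function $U=2\Re\sum_{k\ge1}a_kR_k(y)e^{ikx}$ with rapidly decreasing coefficients $a_k$. As section \ref{lin} shows, $U(x-ct,y)$ solves the linearized problem when $\widetilde W=0$.

A \emph{weak solution} on $[0,T]$ is a Lipschitz function $u$ with $(u_t,\nabla u)\in C([0,T];L^2(\Omega))$ such that
\[
\iiint u_t\cdot\phi_t-\Sigma_1\cdot\phi_x-\Sigma_2\cdot\phi_y=0\qquad\text{for all }\phi\in C_c^\infty((0,T)\times\overline\Omega).
\]
With $L=\frac12|u_t|^2-W$ and $\alpha\in\{t,x,y\}$, define distributions in $(0,T)\times\Omega$ by
\[
\mu_\alpha=\partial_t(u_t\cdot\partial_\alpha u)-\partial_x(\Sigma_1\cdot\partial_\alpha u)-\partial_y(\Sigma_2\cdot\partial_\alpha u)-\partial_\alpha L .
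\]
They vanish for $C^2$ solutions, and $\mu_t$ is the rate of production of energy.

\begin{defn}
A weak solution is an \emph{entropy solution} if $(u_t,\nabla u)$ has bounded variation in $(t_1,t_2)\times\T\times(0,y_1)$ whenever $0<t_1<t_2<T$ and $y_1<\infty$, and if $\mu_t\le0$.

A weak solution is \emph{admissible} if there is a finite measure $\fd\ge0$ on $(0,T)\times\Omega$ such that, with $\fD(t)=\fd((0,t)\times\Omega)$ and for almost every $t$,
\begin{equation}\label{adm}
E(t)=E-\fD(t),\qquad|P(t)-P|\le(1+\eta)\fD(t),\qquad|\mu_y|\le2\fd .
\end{equation}
\end{defn}

Entropy solutions include classical solutions and piecewise smooth solutions with dissipative shocks. By Proposition \ref{bv} below, those of small strain are admissible. Only \eqref{adm} is used afterwards, so no bound on the total variation is involved.

\subsection{Main results}

\begin{theo}\label{thm}
Assume (A1) and (A2). There are constants $\delta>0$ and $C$, depending only on $\Phi$, with the following property. Let $u$ be an entropy solution, or more generally an admissible solution, of \eqref{pde} on $[0,T]$, with $|\nabla u|\le\delta$ almost everywhere. Suppose that
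\[
0<E<|P|\le1,\qquad\eta\le\delta\,(|P|-E)^2 .
\]
Then $T$ satisfies \eqref{main}.
\end{theo}

\begin{cor}\label{cor}
Assume (A1) and (A2). Let $U\ne0$ be a Rayleigh profile and let $K>0$. There are $\tau,\eps_0>0$, depending only on $\Phi$, $U$ and $K$, such that if $0<\eps\le\eps_0$, $\eta\le\eps^4/\tau$ and
\begin{equation}\label{data}
\|\nabla u(0)-\eps\nabla U\|+\|u_t(0)+\eps cU_x\|\le K\eps^{3/2},
\end{equation}
then there is no entropy solution, and no admissible solution, on $[0,\tau/\eps]$ with these data and with $|\nabla u|\le\delta$.
\end{cor}

\begin{rem}\label{remk}
1. We do not assert that an entropy solution exists up to time $\tau/\eps$. If one does, its strain exceeds $\delta$. A classical solution must, by that time, either lose its smoothness or exceed the strain $\delta$.

2. The data may be $O(\eps)$ in every Sobolev norm. Condition \eqref{data} leaves room for the $O(\eps^2)$ corrections that make them compatible with the boundary condition.

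3. For each $\eps$ the conclusion holds on an open set of data in the energy norm, and on a $C^2$ neighbourhood of the stored energy among those that are stress-free at $F=I$.
\end{rem}

\subsection{Survey of the proofs}

We write $u=r+b$, where $r$ is the orthogonal projection of $u$ on the Rayleigh modes. The surface component $r$ is described by two profiles $g^\pm$ travelling at the speeds $\pm c$. The balance laws \eqref{adm} bound $r$ from below and $b$ from above (Proposition \ref{energy}).

We then estimate two space-time integrals with the weight $y^{\kappa-1}$ near the boundary. The first, $\cS$, is quartic in $g^\pm$, and the second, $\cB$, is quadratic in $b_y$. A Rellich identity gives $\cB\lesssim\cS$, up to terms controlled by the data. The functional $Z$ of Chapter \ref{ch2} gives $\cS\lesssim\delta^{1/2}\cB$, up to similar terms. Thus $\cS$ is bounded, whereas the lower bound on $r$ makes it grow linearly in $T$.

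Until the end of Chapter \ref{ch4} we assume that $|\nabla u|\le\delta$ and $\eta\le\delta$, with $\delta$ small in terms of $\Phi$. Implicit constants do not depend on $\delta$.

\section{Balance laws}

Let $\Gamma=\operatorname{diag}(1,\gamma^2)$. We have $\frac12|F|^2-\det F=\frac12|\nabla u|^2-\det\nabla u$ and $|\mathbf n+q|=1+q_2+\frac12q_1^2+O(|q|^3)$. Hence $W=W_2+V$, where
\[
W_2=\tfrac12|u_x|^2+\tfrac12\Gamma u_y\cdot u_y-\det\nabla u .
\]
The remainder $V$ and its derivatives $S_1=\partial V/\partial u_x$, $S_2=\partial V/\partial u_y$ satisfy
\begin{equation}\label{V}
|V-\Psi(u_y)|\lesssim|u_y|^4+\eta|\nabla u|^2,\qquad|S_2-\Psi'(u_y)|\lesssim|u_y|^3+\eta,\qquad|S_1|\le\eta,
\end{equation}
with the cubic form
\[
\Psi(q)=\tfrac16\Phi'''(1)\,q_2^3+\tfrac12(\gamma^2-1)\,q_1^2q_2 .
\]

\begin{prop}\label{bv}
An entropy solution is admissible, with $\fd=-\mu_t$.
\end{prop}

\begin{proof}
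Let $z=(u_t,\nabla u)$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, for a $C^1$ function $h$ the diffuse part of the derivative of $h(z)$ is $h'(z)$ times that of $z$. The computation valid for smooth solutions therefore shows that the measures $\mu_\alpha$ have no diffuse part.

On the jump set, with unit normal $(n_t,n_x,n_y)$, we have $[\partial_\alpha u]=n_\alpha a$ for some vector $a\ne0$. By \eqref{pde}, the vector $\sigma=n_tu_t-n_x\Sigma_1-n_y\Sigma_2$ has no jump. The density of $\mu_\alpha$ is thus $n_\alpha(\sigma\cdot a-[L])$, as in \cite{GT}. Since the determinant is affine along rank-one lines,
\[
n_t^2|a|^2=a\cdot\big(n_x[\Sigma_1]+n_y[\Sigma_2]\big)\ge\big((1-\eta)n_x^2+(1-C\delta)n_y^2\big)|a|^2 .
\]
It follows that $|\mu_x|\le(1+\eta)\fd$ and $|\mu_y|\le2\fd$.

The weak formulation implies that the trace of $\Sigma_2$ on $y=0$ vanishes. We integrate $\mu_t$ and $\mu_x$ over $(t_1,t)\times\Omega$, using a cutoff at large $y$ that can be removed because the fluxes are integrable. Letting $t_1\to0$ gives \eqref{adm}.
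\end{proof}

\section{The basic estimates for the linearized problem}\label{lin}

Writing $u=(u^1,u^2)$, we have $\iint\det\nabla u=-\int_{y=0}u^1_xu^2$. Therefore
\[
2\iint W_2=\|u_x\|^2+\fq(u),\qquad\fq(u)=\sum_{k\in\mathbb Z}\fq_k(u_k),\qquad
\fq_k(v)=(\Gamma v',v')+2\Re\big(ik\,v^1(0)\overline{v^2(0)}\big).
\]
We also write $\fq_k(v,\phi)$ for the associated Hermitian form. For $k\ge1$ the unitary change of unknown
\[
\psi_\pm(y)=2^{-1/2}\big(\sqrt\gamma\,v^2(\gamma y)\pm iv^1(y)\big)
\]
splits this form into two scalar Robin problems:
\begin{equation}\label{robin}
\fq_k(v)=\|\psi_+'\|^2+\beta|\psi_+(0)|^2+\|\psi_-'\|^2-\beta|\psi_-(0)|^2,\qquad\beta=k/\sqrt\gamma .
\end{equation}
For $v=R_k$ we get $\psi_+=0$, and $\psi_-$ is a multiple of $e^{-\beta y}$. Hence $\fq_k(R_k,\phi)=-\beta^2(R_k,\phi)$ for all $\phi\in H^1$. Note that $k^2-\beta^2=c^2k^2$ and $\|R_k\|^2=1/(\nu k)$.

If $v\perp R_k$, then $\psi_-(0)=-\int_0^\infty\psi_-'e^{-\beta y}dy$, so that $\beta|\psi_-(0)|^2\le\frac12\|\psi_-'\|^2$. This proves
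\begin{equation}\label{gap}
\fq_k(v)\simeq\|v'\|^2+k|v(0)|^2\qquad\text{for }v\perp R_k .
\end{equation}

We introduce the weights
\[
w(y)=\min(y^{\kappa-1},y^{-2}),\qquad\omega(y)=\int_0^yw,\qquad\lambda=\omega/w\lesssim y+y^2 .
\]
The norm of $L^p$ with weight $w$, on $\Omega$ or on $(0,\infty)$, is $\|\cdot\|_{p,w}$. Observe that $w$ is integrable.

\begin{prop}\label{ell}
Let $k\ge1$ and $\Lambda>0$, with $\Lambda\ne\beta$. Let $F_0,F_1,F_2\in L^2(0,\infty)$, and suppose that $v\in H^1$, $v\perp R_k$ and
\[
\Lambda^2(v,\phi)+\fq_k(v,\phi)=(F_0+\Lambda F_1,\phi)+(F_2,\phi')\qquad\text{for all }\phi\in H^1,\ \phi\perp R_k .
\]
Then $\Lambda\|v\|_{2,w}\lesssim\|F_0\|+\|F_1\|_{2,w}+\|F_2\|_{2,w}$, uniformly in $k$ and $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{gap} the problem is uniquely solvable, so the sources can be treated separately.

\textbf{1. The source $F_0$.} Taking $\phi=v$ gives $\fq_k(v)\le\Lambda^{-2}\|F_0\|^2$. Hardy's inequality gives $\|v\|_{2,w}\lesssim|v(0)|+\|v'\|$, and we conclude by \eqref{gap}.

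\textbf{2. The Green functions.} Since $w(\gamma y)\simeq w(y)$, it suffices to consider the scalar problems \eqref{robin}. After removal of the eigenfunction, their Green functions are $G(y,y')+h_\pm(y+y')$, where
\[
G=\frac{e^{-\Lambda|y-y'|}-e^{-\Lambda(y+y')}}{2\Lambda},\quad
h_+(s)=\frac{e^{-\Lambda s}}{\Lambda+\beta},\quad
h_-(s)=h_+(s)+\frac{2\beta}{\Lambda+\beta}\,\frac{e^{-\Lambda s}-e^{-\beta s}}{\Lambda-\beta}.
\]
We use the mean value theorem if $\frac12\le\Lambda/\beta\le2$, and $|\Lambda-\beta|\simeq\Lambda+\beta$ otherwise. Since $\beta\gtrsim1$, this gives
\[
\Lambda^2|h_\pm|+\Lambda|h_\pm'|\lesssim\frac{\Lambda^2}{\Lambda+\beta}e^{-\Lambda s}+\beta e^{-\beta s/4}\lesssim\frac1{s(1+s)} .
\]
The quantity $\Lambda^2|G|+\Lambda|\partial_{y'}G|$ is $O(\Lambda e^{-\Lambda|y-y'|})$ everywhere, and hence $O(1/y)$ for $y'<y/2$. For $y'>2y$ it is $O(\Lambda^2ye^{-\Lambda y'/2})$, and hence $O(y/y'^2)$.

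\textbf{3. The sources $F_1$ and $F_2$.} The weight $w$ is decreasing and $y^2w$ is nondecreasing. Moreover $w(y)\le y^{\kappa-1}\le(1+y)^2w(y)$. After multiplication by $(w(y)/w(y'))^{1/2}$, the kernels of the maps $F_i\mapsto\Lambda v$ are therefore bounded by a constant times
\[
\Lambda e^{-\Lambda|y-y'|}+\frac1y\mathbf 1_{y'<2y}+\frac1{y'}\Big(\frac{y'}y\Big)^{(1-\kappa)/2}\mathbf 1_{y'>y}.
\]
The first term is bounded on $L^2$ by Young's inequality. The other two are bounded by Hardy's inequalities, because $\kappa>0$.
\end{proof}

\section{The surface and body components}

For $k\ge1$ and $\phi\in H^1(0,\infty)$, the weak formulation gives
\begin{equation}\label{mode}
(\partial_t^2+k^2)(u_k,\phi)+\fq_k(u_k,\phi)=ik(S_{1,k},\phi)-(S_{2,k},\phi').
\end{equation}
Define $(\cK_1S)_k=i\nu^2k(S_k,R_k)$ and $(\cK_2S)_k=-\nu^2(S_k,R_k')$ for $k\ge1$, and set
\[
g=\cK_1u_x,\qquad r=-2\Re\sum_{k\ge1}\frac{g_k}{\nu k}R_k(y)e^{ikx},\qquad b=u-r,\qquad N=\cK_1S_1+\cK_2S_2 .
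\]
Then $b_k\perp R_k$. Taking $\phi=R_k$ in \eqref{mode} gives $(\partial_t^2+c^2D^2)g=-D^2N$. Hence $g=g^++g^-$, where
\begin{equation}\label{transport}
g^\pm=\tfrac12\Big(g\pm\frac icD^{-1}g_t\Big)=\tfrac12\cK_1\Big(u_x\mp\frac{u_t}c\Big),\qquad
(\partial_t\pm c\partial_x)g^\pm=\mp\frac1{2c}\partial_xN .
\end{equation}
With $\Box=\partial_t^2-\partial_x^2-\Gamma\partial_y^2$ we also have
\begin{equation}\label{box}
\Box u=\partial_xS_1+\partial_yS_2,\qquad\Box r=2\nu^{-1}\Re\sum_{k\ge1}kN_kR_k(y)e^{ikx}.
\end{equation}

\begin{lem}\label{kernel}
We have $\cK_2\Psi'(r_y)=\nu^2(A_\sa(g)+B_\sa(g))$, where $\sa$ satisfies \eqref{symbol}.
\end{lem}

\begin{proof}
By continuity we may take $g$ to be a trigonometric polynomial. We have
\[
r_y=2\Re\sum_{k\ge1} g_k\big(i\gamma^{3/2}e^{-\gamma\nu ky},e^{-\nu ky}\big)e^{ikx},
\]
so that $(\cK_2\Psi'(r_y))_k=\nu^3k\,\partial H/\partial\bar g_k$, where $H=\iint\Psi(r_y)$. Integrating the exponentials and writing $m=k+l$, we obtain
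\begin{gather*}
H=2\Re\sum_{k,l\ge1}\frac{\sa(l/k)}{\nu m}g_kg_l\bar g_m,\\
\sa(l/k)=\frac{\Phi'''(1)}4+\frac{\gamma^3(\gamma^2-1)}2\Big(\frac m{k+\gamma(l+m)}+\frac m{l+\gamma(k+m)}-\frac1{\gamma+1}\Big).
\end{gather*}
This gives the stated identity. The first two fractions in the parentheses add up to $(3\gamma+1)/\big(2\gamma(\gamma+1)+(\gamma-1)^2kl/m^2\big)$. Thus $\sa$ has the form \eqref{symbol}, with
\[
\sa_0=\frac{\Phi'''(1)+\gamma^2(\gamma^2-1)}4,\qquad\sa_1=\frac{\gamma(3\gamma+1)(\gamma-1)^3}{8(\gamma+1)},\qquad\varrho=\frac{(\gamma-1)^2}{2\gamma(\gamma+1)} .
\]
By (A2), $\sa_1\le\frac32\theta_0|\sa_0|$.
\end{proof}

We measure the two components at time $t$ by
\[
\sg=\nb{g^+}_4+\nb{g^-}_4,\qquad\sfb=\|b_y\|_{2,w},\qquad Y=\sg^2+\delta\sfb .
\]
These are bounded functions of $t$, by Lemma \ref{ext} and because $u$ is Lipschitz. From $u_y=r_y+b_y$ and $|u_y|\le\delta$ we get
\begin{equation}\label{point}
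|u_y|^2\le|r_y|^2+2\delta|b_y|,\qquad|u_y|^3\le8|r_y|^3+4\delta|b_y|^2 .
\end{equation}
Lemma \ref{ext}, together with \eqref{V}, \eqref{box} and \eqref{point}, yields
\begin{gather}
\sup_j\|\Delta_jg\|_{L^\infty}+\|\nabla b\|_{2,w}+\|\lambda\nabla^2r\|_{2,w}\lesssim\delta,\label{small}\\
\|u_y\|_{4,w}^2+\|r_y\|_{4,w}^2+\|\lambda\nabla^2r\|_{4,w}^2\lesssim Y,\qquad
\|S_2\|_{2,w}+\|\lambda\Box r\|_{2,w}\lesssim Y+\eta,\label{Y}\\
\nb N_4\lesssim\delta Y^{1/2}+\eta .\label{N4}
\end{gather}

Now assume the hypotheses of Theorem \ref{thm}. The reflection $(x,u^1)\mapsto(-x,-u^1)$ preserves (A1) and (A2), so we may suppose that $P>0$. Put
\[
d=P-E\in(0,1),\qquad Q=(E-cP)_+ .
\]

\begin{prop}\label{energy}
For almost every $t$,
\begin{gather}
\|u_t\|^2+\|\nabla r\|^2+\|\nabla b\|^2+\sum_{k\ge1}k^{-1}|g_k^\pm|^2\lesssim E,\label{e1}\\
\|b_t\|^2+\|\nabla b\|^2+\fD(t)\lesssim Q+\eta+E^{1/2}\sg^2,\label{e2}\\
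d\lesssim\sg^2 .\label{e3}
\end{gather}
\end{prop}

\begin{proof}
The decomposition $u=r+b$ is orthogonal for the $L^2$ norm and for $\fq$, and
\[
\fq(r)=-(1-c^2)\|r_x\|^2,\qquad\|r_y\|^2\simeq\|r_x\|^2\simeq\sum k^{-1}|g_k|^2,\qquad\|r_t\|^2\simeq\sum k^{-3}|\partial_tg_k|^2 .
\]
By \eqref{gap} we have $\fq(b)\gtrsim\|b_y\|^2$, so $\iint W_2\simeq\|\nabla r\|^2+\|\nabla b\|^2$. Since $|V|\lesssim\delta|\nabla u|^2$ and $E(t)\le E$, this proves \eqref{e1}. It also shows that $E(t)\ge0$, whence $\fD\le E\le1$.

Next, we have the identity
\begin{equation}\label{EcP}
E(t)-cP(t)=\tfrac12\|u_t+cu_x\|^2+\tfrac12(1-c^2)\|b_x\|^2+\tfrac12\fq(b)+\iint V .
\end{equation}
By \eqref{adm} the left side is at most $Q-\frac12(1-c)\fD(t)$. On the right, $\|u_t+cu_x\|\ge\|b_t+cb_x\|$. By \eqref{V} and \eqref{point},
\[
\iint|V|\lesssim\|r_y\|\,\|r_y\|_{L^4(\Omega)}^2+\delta\|b_y\|^2+\eta .
\]
Lemma \ref{ext}(a) now gives \eqref{e2}.

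Finally, \eqref{adm} gives
\[
-d+\eta\ge E(t)-P(t)=\tfrac12\|u_t+u_x\|^2-\tfrac12(1-c^2)\|r_x\|^2+\tfrac12\fq(b)+\iint V .
\]
Here $\iint|V|\lesssim\delta(\|r_y\|^2+\|b_y\|^2)+\eta$. Therefore $d\lesssim\|r_x\|^2+\eta$. Since $\eta\le\delta d$, \eqref{e3} follows from \eqref{bern}.
\end{proof}

\chapter{Space-time estimates and proof of Theorem \ref{thm}}\label{ch4}

We keep the hypotheses of Theorem \ref{thm}, with $P>0$, and suppose that $T\ge1$. Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta\ne0$. Let
\[
\chi(t)=\zeta(t/T)^2,\qquad\cS=\int\chi^2\sg^4\,dt,\qquad\cB=\int\chi^2\sfb^2\,dt .
\]
Both integrals are finite, and $|\chi'|\lesssim T^{-1}\chi^{1/2}$, $|\chi''|\lesssim T^{-2}$.

\section{Estimate of the body component}

\begin{prop}\label{body}
$\cB\lesssim\cS+Q+E/T+\eta T$.
\end{prop}

\begin{proof}
\textbf{1. A Rellich identity.} Let $\vartheta=\chi(t)^2\omega(y)$ and
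\[
\cI(v)=\iiint\tfrac12\vartheta_y\big(|v_t|^2-|v_x|^2+\Gamma v_y\cdot v_y\big)-\vartheta_t\,v_t\cdot v_y .
\]
For the moment we multiply $\omega$ by smooth cutoffs at $y\simeq y_0$ and $y\simeq1/y_0$, so that $\vartheta$ has compact support in $(0,T)\times\Omega$. On this support $r$ has bounded second derivatives.

For smooth $v$ we have $\cI(v)=\iiint\vartheta\,v_y\cdot\Box v$. By polarization and mollification,
\[
\cI(b)=\cI(u)-\langle\Box u,\vartheta r_y\rangle-\iiint\vartheta\,b_y\cdot\Box r .
\]
The term $\cI(u)$ is obtained by testing $\mu_y$ against $\vartheta$. The determinant cancels in $\Sigma_2\cdot u_y+L$, and we get
\[
\cI(u)=\int\vartheta\,d\mu_y-\iiint\vartheta_y(S_2\cdot u_y-V).
\]
We use \eqref{box} for $\Box u$, and subtract $0=\iiint\vartheta_y\Psi(r_y)+\vartheta\,\Psi'(r_y)\cdot r_{yy}$. The result is
\begin{align}\label{rellich}
\cI(b)={}&\int\vartheta\,d\mu_y-\iiint\vartheta_y\big(S_2\cdot b_y-V+\Psi(r_y)\big)\\
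&+\iiint\vartheta\big(S_1\cdot r_{xy}+(S_2-\Psi'(r_y))\cdot r_{yy}-b_y\cdot\Box r\big).\notag
\end{align}
The derivative of the truncated $\omega$ is $O(w+y_0)$. Hence Lemma \ref{ext}, \eqref{Y} and \eqref{e1} allow us to let $y_0\to0$ by dominated convergence. From now on $\vartheta_y=\chi^2w$ and $\vartheta=\chi^2\lambda w$.

\textbf{2. The error terms.} By \eqref{V},
\begin{equation}\label{diff}
\begin{aligned}
|V-\Psi(r_y)|&\lesssim|u_y|^4+(|u_y|^2+|r_y|^2)|b_y|+\eta,\\
|S_2-\Psi'(r_y)|&\lesssim|u_y|^3+(|u_y|+|r_y|)|b_y|+\eta .
\end{aligned}
\end{equation}
By H\"older's inequality, \eqref{small} and \eqref{Y}, the last two integrals in \eqref{rellich} are bounded by $C\int\chi^2(Y^2+Y\sfb+\eta)\,dt$. Since $\omega$ is bounded, \eqref{adm} and \eqref{e2} give
\[
\Big|\int\vartheta\,d\mu_y\Big|+\Big|\iiint\vartheta_t\,b_t\cdot b_y\Big|
\lesssim\int|\chi\chi'|\big(\fD+\|b_t\|\,\|b_y\|\big)dt\lesssim Q+\eta+(E/T)^{1/2}\cS^{1/2}.
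\]
We have shown that
\begin{equation}\label{pre}
\cB\lesssim\iiint\chi^2w\,(|b_x|^2-|b_t|^2)+C\Big(\int\chi^2(Y^2+Y\sfb)\,dt+\cS+Q+\frac ET+\eta T\Big).
\end{equation}

\textbf{3. The elliptic region.} Let $b^\circ$ be $b$ minus its mean in $x$, and $v=\chi b^\circ$. We have $\int\chi^2|b_t^\circ|^2dt=\int(|v_t|^2+\chi\chi''|b^\circ|^2)\,dt$, and $\|b^\circ\|_{2,w}\lesssim\|b^\circ\|_{H^1}\lesssim E^{1/2}$. The mean of $b$ contributes with a favourable sign to the first term on the right of \eqref{pre}. By Plancherel's theorem, that term is at most
\begin{equation}\label{planch}
C\frac ET+C\sum_{k\ge1}\int_{|\sigma|<k}\Lambda^2\|\hat v_k(\sigma)\|_{2,w}^2\,d\sigma,\qquad\Lambda^2=k^2-\sigma^2,
\end{equation}
where the hat is the Fourier transform in $t$.

Let $F_0=2\chi'b^\circ_t+\chi''b^\circ$, so that $\int\|F_0\|^2dt\lesssim E/T$. For $\phi\perp R_k$, \eqref{mode} gives
\[
\Lambda^2(\hat v_k,\phi)+\fq_k(\hat v_k,\phi)=\big(\hat F_{0,k}+ik\,\widehat{\chi S_{1,k}},\phi\big)-\big(\widehat{\chi S_{2,k}},\phi'\big).
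\]
The part of the sum in \eqref{planch} where $\Lambda^2<\eta k^2$ is at most $C\eta\int\chi^2\|b_x\|_{2,w}^2dt\lesssim\eta T$. On the rest we apply Proposition \ref{ell}. There $S_1$ contributes at most $C\eta^{-1}\int\chi^2\|S_1\|_{2,w}^2dt\lesssim\eta T$, and nothing if $\eta=0$. By \eqref{Y}, the whole of \eqref{planch} is at most
\[
C\Big(\int\chi^2Y^2\,dt+E/T+\eta T\Big).
\]

\textbf{4.} We insert this bound in \eqref{pre} and recall that $Y=\sg^2+\delta\sfb$. For small $\delta$, Young's inequality lets us absorb the terms containing $\sfb$ on the left.
\end{proof}

\section{Estimate of the surface component}

\begin{prop}\label{surf}
$\cS\lesssim\delta^{1/2}\mathcal M+E/T$, where $\mathcal M=\cS+\cB+\eta T$.
\end{prop}

\begin{proof}
The identities below that involve time derivatives are first derived with $g^\pm$ and $N$ replaced by $e^{-sD}g^\pm$ and $e^{-sD}N$, which still satisfy \eqref{transport}. One then lets $s\to0$ in their integrated form. This is justified by Proposition \ref{tri} and dominated convergence, since $\nb{g^\pm}_4$ and $\nb N_4$ are bounded in $t$.

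\textbf{1. The functional.} Let $M^\pm=M(g^\pm)$, so that $\nb{M^\pm}_2\lesssim\sg^2$. By \eqref{dZ} and \eqref{transport},
\[
2c\,\frac d{dt}\big(Z(g^+)-Z(g^-)\big)=\Re\,(N,M^++M^-)_\kappa .
\]
By \eqref{bern} and \eqref{e1} we have $|Z(g^\pm)|\lesssim E^{1/2}\sg^2$. Hence
\begin{equation}\label{s1}
\Big|\int\chi^2\Re\,(N,M^++M^-)_\kappa\,dt\Big|\lesssim(E/T)^{1/2}\cS^{1/2}.
\end{equation}

\textbf{2. Reduction to the amplitude equation.} Let $N^0=\cK_2\Psi'(r_y)$. Where $|r_y|>\delta^{1/2}$ we have $|b_y|\le2|r_y|$. Thus, everywhere,
\[
|r_y||b_y|\le\delta^{1/2}|b_y|+2\delta^{-1/2}|r_y|^3 .
\]
Lemma \ref{ext}(a) and \eqref{small} give $\|r_y\|_{6,w}^3\lesssim\nb g_6^3\lesssim\delta\nb g_4^2$. By \eqref{diff} and Lemma \ref{ext}(b), we deduce that $\nb{N-N^0}_2\lesssim\delta^{1/2}(\sg^2+\sfb)+\eta$. Since $\eta\le\delta$,
\begin{equation}\label{s2}
\int\chi^2|(N-N^0,M^\pm)_\kappa|\,dt\lesssim\delta^{1/2}\mathcal M .
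\end{equation}

We expand $\Re(N^0,M^++M^-)_\kappa$ by means of Lemma \ref{kernel}, \eqref{dual} and $g=g^++g^-$. This gives finitely many terms $\Re\,\cT_\varphi(f^1,f^2,f^3)$ with $\varphi\prec1$, in which one argument is $M^\pm$ and the others are among $g^+$, $g^-$. By Corollary \ref{pert}, the terms whose three arguments carry the same sign add up to a quantity with the sign of $\sa_0$ and of size $\gtrsim\sg^4$. We call the other terms \emph{mixed}.

\textbf{3. The mixed terms.} Let $L_\pm=\partial_t\pm c\partial_x$. We claim that
\begin{equation}\label{slow}
\nb{D^{-1}L_\pm g^\pm}_4\lesssim\nb N_4,\qquad\nb{D^{-1}L_\pm M^\pm}_2\lesssim\nb N_4\,\sg .
\end{equation}
The first bound is \eqref{transport}. For the second, $L_\pm M^\pm=\mp(2c)^{-1}dM(g^\pm)[\partial_xN]$. When $D^{-1}$ of this is paired with a test series, it gives forms $\cT_\varphi$ in which $\varphi$ is a multiple of $1$ or of $\xi/(1+\xi)$. Proposition \ref{tri}(a) then applies.

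In a mixed term, write $\varphi=\varphi_J+\varphi^J$ with $\varphi_J=\varphi\sum_{|j|\le J}\rho(2^{-j}\xi)$. The contribution of $\varphi^J$ is $O(2^{-\kappa J/4}\sg^4)$. On the support of $\varphi_J$ the three frequencies are comparable. A factor $D^{-1}$ can therefore be moved from any argument of $\cT_{\varphi_J}$ to any other, at the cost of a constant $C_J$ in the estimates.

Exactly one argument has a sign different from the other two. Say it is $f^1$, with the sign $\mp$; the other positions are treated identically. Let $h=\partial_x^{-1}f^1$, so that $L_\pm h=L_\mp h\pm2cf^1$. By translation invariance,
\begin{align*}
\pm2c\,\cT_{\varphi_J}(f^1,f^2,f^3)={}&\frac d{dt}\cT_{\varphi_J}(h,f^2,f^3)-\cT_{\varphi_J}(L_\mp h,f^2,f^3)\\
&-\cT_{\varphi_J}(h,L_\pm f^2,f^3)-\cT_{\varphi_J}(h,f^2,L_\pm f^3).
\end{align*}
In the last three terms we move $D^{-1}$ onto the differentiated argument. By \eqref{slow} they are at most $C_J\nb N_4\sg^3$. In the first term we move $D^{-1}$ onto an argument $g^+$ or $g^-$. By \eqref{bern} and \eqref{e1}, $|\cT_{\varphi_J}(h,f^2,f^3)|\le C_JE^{1/2}\sg^3$.

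We multiply by $\chi^2$ and integrate. Using \eqref{N4}, the bound $|\chi\chi'|\lesssim T^{-1}\chi^{3/2}$, and $E\le1\le T$, we find that each mixed term satisfies
\begin{equation}\label{s3}
\Big|\int\chi^2\cT_\varphi\,dt\Big|\le C2^{-\kappa J/4}\cS+C_J\big(\delta^{1/2}\mathcal M+(E/T)^{1/4}\cS^{3/4}\big).
\end{equation}

\textbf{4.} By step 2, $\cS$ is bounded by a constant times the sum of the right sides of \eqref{s1}, \eqref{s2} and \eqref{s3}. We fix $J$ large, depending only on $\Phi$, and conclude by Young's inequality.
\end{proof}

\section{Endgame}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{bv} we may assume that $u$ is admissible. By \eqref{e1} and continuity in time, $d\le|P|\lesssim E\le1$. Hence $\sqrt E/d\gtrsim1$, and there is nothing to prove if $T<1$.

For $T\ge1$ and $\delta$ small, Propositions \ref{body} and \ref{surf} combine to give $\cS\lesssim Q+E/T+\eta T$. On the other hand, \eqref{e3} gives $\cS\gtrsim Td^2$. Since $\eta\le\delta d^2$, the term $\eta T$ can be absorbed, and
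\[
Td^2\lesssim Q+E/T .
\]
This implies $T\lesssim Q/d^2+\sqrt E/d$, which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that such a solution exists. At $t=0$ we have $\iint|V|=O(\eps^3)$, by \eqref{V} and by \eqref{point} with $\eps U_y$ in place of $r_y$. Therefore
\[
E=c^2\eps^2\|U_x\|^2+O(\eps^{5/2}),\qquad P=c\,\eps^2\|U_x\|^2+O(\eps^{5/2}).
\]
As $0<c<1$, both $E$ and $P-E$ are positive and of exact order $\eps^2$. By \eqref{data}, $\|u_t+cu_x\|$ and $\|\nabla b\|$ are $O(\eps^{3/2})$ at $t=0$, so \eqref{EcP} gives $E-cP=O(\eps^3)$. For $\tau$ large the condition on $\eta$ in Theorem \ref{thm} holds, and the right side of \eqref{main} is less than $\tau/\eps$. This is a contradiction.
\end{proof}

\chapter{Some extensions}\label{ch5}

\section{Extension to localized data}

For classical solutions, periodicity is needed only on a long stretch of the boundary. In this section $\widetilde W=0$. A classical solution on $\R^2_+=\R\times(0,\infty)$ means one that is $C^2$ up to the boundary, has bounded first and second derivatives, and belongs to $C^j([0,T];H^{2-j})$ for $j=0,1,2$.

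\begin{prop}
In the setting of Corollary \ref{cor}, after decreasing $\delta$ in terms of $\Phi$, there is $\ell>0$ independent of $\eps$ with the following property. If data on $\R^2_+$ agree for $|x|\le\ell/\eps$ with periodic data satisfying \eqref{data}, then they have no classical solution on $[0,\tau/\eps]$ with $|\nabla u|\le\delta$.
\end{prop}

\begin{proof}
Suppose that $u$ is such a solution, and let $v=u(t,x+2\pi,y)-u(t,x,y)$. Then $v_{tt}=\operatorname{div}(\mathcal A\nabla v)$ with the natural boundary condition. The tensor $\mathcal A$ is symmetric and Lipschitz, and lies within $C\delta$ of the Hessian of $W_2$.

For $s\ge1$ let $\phi=\exp\big(-s(C_0t+\sqrt{1+x^2})\big)$ and
\[
\mathcal E(t)=\iint\phi^2\big(|v_t|^2+\mathcal A\nabla v\cdot\nabla v+C_1s^2|v|^2\big).
\]
The coercivity of $\iint W_2$, established in the proof of Proposition \ref{energy}, holds on $\R^2_+$ by the same argument with Fourier integrals. We apply it to $\phi v$. For $C_1$ large this gives $\mathcal E\simeq\iint\phi^2(|v_t|^2+|\nabla v|^2+s^2|v|^2)$.

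Differentiating, we get $\mathcal E'\le(-2sC_0+C_2s+C_u)\mathcal E$. Here $C_2$ depends only on $\Phi$, and $C_u$ is independent of $s$. Take $C_0=C_2/2$ and let $s\to\infty$. It follows that $v=0$ where $C_0t+\sqrt{1+x^2}<\ell/\eps-2\pi$. For $\ell$ large this set contains $\{t\le\tau/\eps,\ |x|\le2\pi\}$. The restriction of $u$ to $0\le x\le2\pi$ then extends to a periodic classical solution, contrary to Corollary \ref{cor}.
\end{proof}

Multiplying $\eps(U,-cU_x)$ by a cutoff function of $(\eps x,\eps y)$ produces such data. They have compact support and are $O(\eps^{1/2})$ in every Sobolev space. As in Remark \ref{remk}, there is room to make them compatible with the boundary condition.

\section{The case of general materials}\label{other}

Assumption (A2) is used only to obtain the conclusion of Corollary \ref{pert} for the symbol of Lemma \ref{kernel}. Theorem \ref{thm} holds for every $\Phi$ for which that conclusion is true.

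Assumption (A1) is a more serious restriction. The Rellich identity controls the normal derivative $b_y$ in every layer near the boundary, but it cannot control $b_x$: a beam of very short body waves parallel to the boundary stays in a thin layer for a long time. Under (A1) such a beam creates almost no nonlinear stress, as \eqref{V} shows. For an isotropic material, such as the Saint Venant--Kirchhoff material of \cite{CW}, the stress contains terms quadratic in $b_x$, and we cannot estimate their contribution to \eqref{rellich} and \eqref{s2}. Whether Theorem \ref{thm} holds for those materials remains open.

\appendix
\chapter{Dyadic estimates}\label{app}

The first proof separates variables in the manner of Coifman and Meyer \cite{CM}.

\begin{proof}[Proof of Proposition \ref{tri}]
Consider $\cT_\varphi(\Delta_if^1,\Delta_jf^2,f^3)$, and let $n=\max(i,j)$. We may replace $f^3$ by $\tilde\Delta_nf^3$, where $\tilde\Delta_n=\sum_{|n'-n|\le2}\Delta_{n'}$. Choose $\tilde\rho\in C_c^\infty(\frac14,4)$ equal to $1$ on the support of $\rho$, and put
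\[
\varphi_m^*=\max_{\alpha\le2}\ \sup_{|\log_2\xi-m|\le4}|(\xi\partial_\xi)^\alpha\varphi(\xi)| .
\]
As a function of $(2^{-i}k,2^{-j}l)$, the symbol $(k+l)^{-\kappa}\varphi(l/k)\tilde\rho(2^{-i}k)\tilde\rho(2^{-j}l)$ has fixed compact support and $C^2$ norm $O(2^{-\kappa n}\varphi^*_{j-i})$. It is therefore the Fourier transform of a function whose $L^1(\R^2)$ norm obeys the same bound.

Our term is thus a superposition of the integrals
\[
\int_\T\Delta_if^1(x+h_1)\,\Delta_jf^2(x+h_2)\,\overline{\tilde\Delta_nf^3(x)} .
\]
Since $(n-i)/p_1+(n-j)/p_2\ge|i-j|/4$, H\"older's inequality bounds it by a constant times
\[
2^{-\kappa|i-j|/4}\varphi^*_{j-i}\ \big(2^{-\kappa i/p_1}\|\Delta_if^1\|_{L^{p_1}}\big)\big(2^{-\kappa j/p_2}\|\Delta_jf^2\|_{L^{p_2}}\big)\big(2^{-\kappa n/p_3}\|\tilde\Delta_nf^3\|_{L^{p_3}}\big).
\]
We sum over $i$ with $j-i=m$ fixed, by H\"older's inequality for sequences. This gives $K=C\sum_m2^{-\kappa|m|/4}\varphi^*_m$ with $C$ absolute, and (a) and (b) follow.
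\end{proof}

\begin{lem}\label{ext}
Let $a>0$ and $p\in\{2,4,6\}$. The following bounds hold with constants depending on $a$ and $\kappa$.

(a) If $F=e^{-ayD}f$, then $\|F\|_{L^p(\Omega)}+\|F\|_{p,w}+\|\lambda\nabla F\|_{p,w}\lesssim\nb f_p$.

(b) If $f_k=k\int_0^\infty e^{-aky}S_k(y)\,dy$ for $k\ge1$, then $\nb f_p\lesssim\|S\|_{p,w}$ and $\sup_j\|\Delta_jf\|_{L^\infty}\lesssim\|S\|_{L^\infty}$. In particular these bounds hold for $f=\cK_1S$ and $f=\cK_2S$.
\end{lem}

\begin{proof}
With $\tilde\rho$ as above and $j\ge0$, the multipliers $e^{-ayD}\tilde\rho(2^{-j}D)$ and $\lambda(y)De^{-ayD}\tilde\rho(2^{-j}D)$ have kernels of $L^1(\T)$ norm $O(e^{-a2^jy/8})$.

(a) Let $\alpha_j=2^{-\kappa j/p}\|\Delta_jf\|_{L^p}$. Then
\[
\|F(\cdot,y)\|_{L^p}+\|\lambda\nabla F(\cdot,y)\|_{L^p}\lesssim\sum_{j\ge0}2^{\kappa j/p}e^{-a2^jy/8}\alpha_j .
\]
The unweighted bound follows from the triangle inequality, since $\kappa<1$. By Schur's test, the kernel $(2^jy)^{\kappa/p}e^{-a2^jy/8}$ maps $\ell^p$ into $L^p(dy/y)$. As $w\le y^{\kappa-1}$, this gives the weighted bounds.

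(b) We have $\|\Delta_jf\|_{L^p}\lesssim2^j\int_0^\infty e^{-a2^jy/8}\|S(\cdot,y)\|_{L^p}\,dy$, and this also holds for $p=\infty$. For finite $p$ we apply Jensen's inequality and use
\[
\sum_{j\ge0}2^{(1-\kappa)j}e^{-a2^jy/8}\lesssim y^{\kappa-1}e^{-ay/16}\lesssim w(y).\qedhere
\]
\end{proof}

\begin{thebibliography}{BGC12}

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[AH03]{AH} G.~Al\`{\i} and J.~K. Hunter. Nonlinear surface waves on a tangential discontinuity in magnetohydrodynamics. \emph{Quart. Appl. Math.}, 61:451--474, 2003.

\bibitem[AHP02]{AHP} G.~Al\`{\i}, J.~K. Hunter, and D.~F. Parker. Hamiltonian equations for scale-invariant waves. \emph{Stud. Appl. Math.}, 108:305--321, 2002.

\bibitem[BGC12]{BC} S.~Benzoni-Gavage and J.-F. Coulombel. On the amplitude equations for weakly nonlinear surface waves. \emph{Arch. Ration. Mech. Anal.}, 205:871--925, 2012.

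\bibitem[CM78]{CM} R.~Coifman and Y.~Meyer. \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}. Ast\'erisque 57, 1978.

\bibitem[CW16]{CW} J.-F. Coulombel and M.~Williams. Geometric optics for surface waves in nonlinear elasticity. arXiv:1604.04546, 2016; \emph{Mem. Amer. Math. Soc.}, 263, 2020.

\bibitem[Daf79]{Daf} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem[Gla77]{Gla} R.~T. Glassey. On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations. \emph{J. Math. Phys.}, 18:1794--1797, 1977.

\bibitem[Gli65]{Gli} J.~Glimm. Solutions in the large for nonlinear hyperbolic systems of equations. \emph{Comm. Pure Appl. Math.}, 18:697--715, 1965.

\bibitem[GT26]{GT} Y.~Grabovsky and L.~Truskinovsky. Elastodynamics from a variational standpoint: integral equalities and inequalities. arXiv:2606.08789, 2026.

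\bibitem[HIZ95]{HIZ} M.~F. Hamilton, Yu.~A. Il'insky, and E.~A. Zabolotskaya. Evolution equations for nonlinear Rayleigh waves. \emph{J. Acoust. Soc. Amer.}, 97:891--897, 1995.

\bibitem[HLL05]{HLL} P.~Hess, A.~M. Lomonosov, and T.~Lucza. Nanotechnological applications of nonlinear surface acoustic waves: brittle fracture. \emph{J. Phys. IV France}, 125:321--326, 2005.

\bibitem[Hun06]{Hun} J.~K. Hunter. Short-time existence for scale-invariant Hamiltonian waves. \emph{J. Hyperbolic Differ. Equ.}, 3:247--267, 2006.

\bibitem[Jen00]{Jen} H.~K. Jenssen. Blowup for systems of conservation laws. \emph{SIAM J. Math. Anal.}, 31:894--908, 2000.

\bibitem[JMR94]{JMR} J.-L. Joly, G.~M\'etivier, and J.~Rauch. A nonlinear instability for $3\times3$ systems of conservation laws. \emph{Comm. Math. Phys.}, 162:47--59, 1994.

\bibitem[Joh84]{Joh} F.~John. Formation of singularities in elastic waves. In \emph{Lecture Notes in Physics} 195, pages 194--210. Springer, 1984.

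\bibitem[Lar83]{Lar} R.~W. Lardner. Nonlinear surface waves on an elastic solid. \emph{Int. J. Engng Sci.}, 21:1331--1342, 1983.

\bibitem[Mor68]{Mor} C.~S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. A}, 306:291--296, 1968.

\bibitem[Par88]{Par} D.~F. Parker. Waveform evolution for nonlinear surface acoustic waves. \emph{Int. J. Engng Sci.}, 26:59--75, 1988.

\bibitem[Rau86]{Rau} J.~Rauch. BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one. \emph{Comm. Math. Phys.}, 106:481--484, 1986.

\bibitem[Rel40]{Rel} F.~Rellich. Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral. \emph{Math. Z.}, 46:635--636, 1940.

\bibitem[Sha85]{Sha} J.~Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem[SN89]{SN} Y.~Shibata and G.~Nakamura. On a local existence theorem of Neumann problem for some quasilinear hyperbolic systems of 2nd order. \emph{Math. Z.}, 202:1--64, 1989.

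\bibitem[ST88]{ST} M.~Sabl\'e-Tougeron. Existence pour un probl\`eme de l'\'elastodynamique Neumann non lin\'eaire en dimension 2. \emph{Arch. Rational Mech. Anal.}, 101:261--292, 1988.

\bibitem[WW18]{WW} A.~Wheeler and M.~Williams. Geometric optics for Rayleigh wavetrains in $d$-dimensional nonlinear elasticity. arXiv:1801.00323, 2018.

\bibitem[YS06]{YS} R.~Young and W.~Szeliga. Blowup with small BV data in hyperbolic conservation laws. \emph{Arch. Ration. Mech. Anal.}, 179:31--54, 2006.

\end{thebibliography}
\end{document}
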